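\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Cn}{C^{[n]}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{The Macdonald formula fails for space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

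\begin{abstract}
For an integral projective curve $C$ with planar singularities, the Macdonald formula of Maulik--Yun and Migliorini--Shende recovers the cohomology of all the Hilbert schemes $\Cn$ from a filtration on the cohomology of the compactified Jacobian. We show that planarity cannot be dropped. Every Du Val surface singularity contains complete intersection branches for which no such filtration exists, and the monomial curve $(s^{38},s^{39},s^{40})$ is an example. We also rule out Rennemo's Weyl algebra action in every embedding dimension at least three. On the other hand, we prove that the rationality and the functional equation of the series of Betti numbers hold for all integral Gorenstein curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $C$ be an integral projective curve over $\C$ of arithmetic genus $g$. Write $\Cn$ for its Hilbert scheme of $n$ points and $J$ for its compactified Jacobian. All homology and cohomology groups have rational coefficients. For smooth $C$, Macdonald \cite{Mac} expressed the cohomology of every $\Cn$ through that of $J$. Maulik--Yun \cite{MY} and Migliorini--Shende \cite{MS} did the same for curves with planar singularities: there is a filtration of $H^*(J)$, with graded pieces $D_m$, such that
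\begin{equation}\label{eq:macdonald}
H^i(\Cn)\cong\bigoplus_{m,j\geq 0,\ m+j\leq n}D_mH^{i-2j}(J)\qquad\text{for all } i,n.
\end{equation}
Rennemo \cite{R} derived \eqref{eq:macdonald} from an action of a Weyl algebra on $V=\bigoplus_nH_*(\Cn)$. Reducible curves are treated by Migliorini--Shende--Viviani \cite{MSV} and Kivinen \cite{Ki}.

All of these works use planarity to place $C$ in a family whose relative Hilbert schemes are smooth. The statement \eqref{eq:macdonald} does not refer to a family, and there is evidence for it for every Gorenstein curve. In that generality $\Cn$ is still a projective bundle over $J$ for large $n$ \cite{AK}. Moreover, the generating series of the $\Cn$ has the predicted denominator and symmetry, both for Euler characteristics \cite[Appendix B]{PT} and in the Grothendieck ring of varieties \cite{MS}. To our knowledge it has remained open whether \eqref{eq:macdonald} holds for all Gorenstein curves, or even for complete intersections in a smooth threefold.

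We show that it does not. Whatever the filtration, \eqref{eq:macdonald} forces the Betti numbers to satisfy
\begin{equation}\label{eq:bound}
b_{2i}(\Cn)\leq\sum_{j\leq i}b_{2j}(J).
\end{equation}
Call $C$ {\em rational unicuspidal} if its normalization is $\P^1$ and it has exactly one singular point $o$, which is unibranch. Our main theorem says that \eqref{eq:bound} fails, by an arbitrarily large factor, already for curves on the mildest singular surfaces.

\begin{theorem}\label{thm:main}
Let $X=\C^2/G$, where $G\subset SL_2(\C)$ is finite and nontrivial, and let $K\geq 1$. There is an integer $n=n(G,K)$ with the following property. If $C$ is a rational unicuspidal curve with
$$\widehat{\cO}_{C,o}\cong\widehat{\cO}_{X,0}/(f),\qquad f\in\fm^n,$$
then for some $i$ we have $b_{2i}(\Cn)>K\sum_{j\leq i}b_{2j}(J)$. Such curves exist for every $G$. They are local complete intersections of embedding dimension three, and no filtration of $H^*(J)$ satisfies \eqref{eq:macdonald}.
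\end{theorem}

\begin{remark}\label{rem:19}
For cyclic $G$ one can take $n(G,1)=19$. In particular, \eqref{eq:macdonald} fails for the curve obtained from $\operatorname{Spec}\C[s^{38},s^{39},s^{40}]$ by adding a smooth point at infinity. This is proved in Section \ref{sec:example}.
\end{remark}

We also determine which part of the formula survives. Let $P_Y(t)=\sum_ib_i(Y)t^i$, and put
$$N_C(q,t)=(1-q)(1-qt^2)\sum_{n\geq 0}q^nP_{\Cn}(t).$$

\begin{theorem}\label{thm:functional}
For every integral projective Gorenstein curve, $N_C(q,t)$ is a polynomial of degree $2g$ in $q$, and
$$N_C(q,t)=(qt)^{2g}N_C(q^{-1}t^{-2},t),\qquad N_C(1,t)=P_J(t).$$
Consequently, \eqref{eq:macdonald} holds for some filtration if and only if $N_C$ has nonnegative coefficients.
\end{theorem}

So positivity is the only obstruction, and for the curves of Theorem \ref{thm:main} the polynomial $N_C$ has a negative coefficient.

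\begin{remark}
The Betti numbers of a singular variety are not determined by its class in the Grothendieck ring. Theorem \ref{thm:functional} therefore does not follow from the motivic statements of \cite{MS,BRV}. Its closest relative is Jiang's work \cite{J2} on the Abel maps of arbitrary integral curves, which concerns derived categories.
\end{remark}

Two of Rennemo's four operators are defined on every curve: the operator $x$ which adds a fixed smooth point, and the Gysin operator $d$ which removes it. For planar curves he constructs operators $\mu_\pm$, changing $n$ by $\pm1$, with
\begin{equation}\label{eq:weyl}
[\mu_-,x]=[d,\mu_+]=1.
\end{equation}
Theorem \ref{thm:main} excludes such operators for the curves it describes. They also fail to exist at the opposite extreme, where all the equations of the singularity have high order.

\begin{theorem}\label{thm:deep}
Let $C$ be a rational unicuspidal Gorenstein curve with $\widehat{\cO}_{C,o}\cong\C[[z_1,\ldots,z_\nu]]/\fa$, where $\nu\geq3$ and $\fa\subset(z_1,\ldots,z_\nu)^{100}$. Then $x$ is not injective or $d$ is not surjective. In particular, there are no operators $\mu_\pm$ on $V$, changing $n$ by $\pm1$, which satisfy \eqref{eq:weyl}.
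\end{theorem}

The singularities $z_1^{a_1}=\cdots=z_\nu^{a_\nu}$, with pairwise coprime $a_i\geq100$, are examples.

\begin{remark}
Our results concern constant coefficients. They do not contradict the proposal of Maulik--Toda \cite{MT} for curves in Calabi--Yau threefolds, which uses sheaves of vanishing cycles. We also do not claim that \eqref{eq:macdonald} fails for every non-planar curve.
\end{remark}

Section \ref{sec:abel} contains the proof of Theorem \ref{thm:functional}. In Section \ref{sec:jacobian} we show that, in degrees up to the multiplicity of the singularity, the even Betti numbers of $J$ are the partition numbers. In Section \ref{sec:proof} we prove Theorem \ref{thm:main}. The point is that the punctual Hilbert schemes of $X$ have dimension at most $n$, while their Euler characteristics grow much faster than the partition numbers. Section \ref{sec:weyl} deals with the Weyl algebra, and Section \ref{sec:example} with the explicit example.

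\section{Geometry of the Abel maps}\label{sec:abel}

Write $[r]=(1-t^{2r})/(1-t^2)$ for $r\in\Z$, and let $\P(E)$ denote the bundle of lines in $E$. The following is a version for Betti numbers of the projectivization formula of \cite{J1}. It needs no smoothness or dimension hypothesis. The proof is a form of the Cayley trick.

\begin{lemma}\label{lem:proj}
Let $B$ be a projective scheme and $\phi:E\to F$ a map of vector bundles on $B$, of ranks $a\geq b\geq1$. Let $Z\subset\P(E)$ and $Z'\subset\P(F^\vee)$ be the loci of lines killed by $\phi$ and by $\phi^\vee$. Then, with $r=a-b$,
$$P_Z=[r]P_B+t^{2r}P_{Z'}.$$
\end{lemma}

\begin{proof}
Let $W=\P(E)\times_B\P(F^\vee)$, with hyperplane classes $\eta,\eta'$ and projection $\pi:W\to\P(E)$. The map $\phi$ defines a section of $\cO(1,1)$. Let $W^\circ$ be the locus where it does not vanish. Then $W^\circ\to\P(E)\setminus Z$ is a bundle of affine spaces of dimension $b-1$. Integration along the fibers gives a commutative square
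$$\begin{array}{ccc}
H^i_c(W^\circ)&\longrightarrow&H^i(W)\\
\big\downarrow{\scriptstyle\cong}&&\big\downarrow{\scriptstyle\pi_*}\\
H_c^{i-2b+2}(\P(E)\setminus Z)&\longrightarrow&H^{i-2b+2}(\P(E)).
\end{array}$$

We claim that the horizontal maps have the same rank. Since $\cO(1,1)$ is trivial on $W^\circ$, the image of the upper map is killed by $\eta+\eta'$. Now $H^*(W)$ is free over $H^*(\P(E))$ on $1,\eta',\ldots,\eta'^{\,b-1}$, and $\ker\pi_*$ is spanned by the powers $\eta'^{\,j}$ with $j\leq b-2$. Looking at the highest power of $\eta'$ shows that multiplication by $\eta+\eta'$ is injective on $\ker\pi_*$. So $\pi_*$ is injective on the image of the upper map, which proves the claim.

Let $u(t)$ be the Poincar\'e polynomial of $H^*_c(W^\circ)$, and $v(t)$ that of its image in $H^*(W)$. The long exact sequence of the pair $(\P(E),Z)$ now gives
$$t^{2b-2}\left(P_Z-[a]P_B\right)=t^{-1}(u-v)-v.$$
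The same argument for the other projection shows that the right side equals $t^{2a-2}(P_{Z'}-[b]P_B)$. Since $[a]-t^{2r}[b]=[r]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functional}]
Fix $r\geq0$. By twisting with a smooth point, identify $J$ with the fine moduli space of torsion-free sheaves $\cF$ of rank one with $\chi(\cF)=r$. For an effective divisor $\Delta$ of large degree in the smooth locus, the maps
$$H^0(\cF(\Delta))\to H^0(\cF(\Delta)|_\Delta)$$
form a map $\phi$ of vector bundles on $J$. Its kernel and cokernel at $\cF$ are $H^0(\cF)$ and $H^1(\cF)$. By Serre duality, $Z$ parametrizes nonzero maps $\cO_C\to\cF$ and $Z'$ parametrizes nonzero maps $\cF\to\omega_C$, both up to scalars.

Since $C$ is Gorenstein, these maps are exactly the inclusions $\cO_C\subset\cI^\vee$ and $\cI\otimes\omega_C\subset\omega_C$ attached to ideal sheaves $\cI$. This is the usual description of the Abel maps (see \cite{AK} and \cite[Appendix B]{PT}), and it identifies $Z$ with $C^{[g-1+r]}$ and $Z'$ with $C^{[g-1-r]}$.

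Put $P_n=P_{\Cn}$, with $P_n=0$ for $n<0$. Lemma \ref{lem:proj} gives
\begin{equation}\label{eq:RR}
P_{g-1+r}=[r]P_J+t^{2r}P_{g-1-r}.
\end{equation}
As $[-r]=-t^{-2r}[r]$, this holds for all $r\in\Z$. The coefficient of $q^n$ in $N_C$ is $N_n=P_n-(1+t^2)P_{n-1}+t^2P_{n-2}$. Substitute \eqref{eq:RR} for $r=k+1,k,k-1$ into $N_{g+k}$. The terms involving $P_J$ cancel, leaving $N_{g+k}=t^{2k}N_{g-k}$. This is the functional equation, and since $N_0=1$ it shows that the degree is $2g$. Finally $N_C(1,t)=P_n-t^2P_{n-1}$ for large $n$, and this equals $P_J$ by \eqref{eq:RR}.

Formula \eqref{eq:macdonald} says that $\dim D_mH^i(J)$ is the coefficient of $q^mt^i$ in $N_C$. Since $N_C(1,t)=P_J(t)$, a filtration with these dimensions exists exactly when the coefficients are nonnegative.
\end{proof}

\section{The compactified Jacobian in low degrees}\label{sec:jacobian}

In this section $C$ is any rational unicuspidal curve. Choose a coordinate $s$ on the normalization $\P^1$ which vanishes over $o$, and write
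$$O=\widehat{\cO}_{C,o}\subset\tO=\C[[s]].$$
The multiplicity $e$ of $O$ is its smallest positive valuation, so $O\subset\C+s^e\tO$. Fix $c\geq e$ with $s^c\tO\subset O$. Let $\Gr$ be the Grassmannian of subspaces $s^c\tO\subset M\subset s^{-c}\tO$ with $\dim M/s^c\tO=c$, and let $Y\subset\Gr$ be the closed subvariety of those $M$ which are $O$-modules. We recall the standard identification of $J$ with $Y$; compare \cite{Be}.

\begin{lemma}\label{lem:model}
For $M\in Y$, let $\cF_M$ be the sheaf of rational functions which are regular away from $o$ and whose expansion at $o$ lies in $M$. Then $M\mapsto\cF_M$ is a homeomorphism from $Y$ to $J$, where $J$ parametrizes sheaves of Euler characteristic one.
\end{lemma}

\begin{proof}
This is a morphism of projective schemes, so it is enough to see that it is bijective. A sheaf $\cF\in J$ has a trivialization over $C\setminus o\cong\A^1$, unique up to a scalar. So $\cF\cong\cF_M$ for a unique finitely generated $O$-module $M\subset\C((s))$. The condition $\chi(\cF)=1$ means that $M\cap\tO$ has the same codimension in $M$ and in $\tO$. If $v$ is the smallest valuation in $M$, then $s^{v+c}\tO\subset M\subset s^v\tO$. It follows that $-c\leq v\leq0$, and hence $M\in Y$.
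\end{proof}

We will use the orbits of a unipotent group to control cohomology in low degrees. For connectedness and fundamental groups, this method goes back to Horrocks \cite{Ho}.

\begin{lemma}\label{lem:orbits}
Suppose that a unipotent group acts on a variety $S$, and that all orbits have dimension at least $k$. Then $H^i_c(S)=0$ for $i<2k$.
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{Ro}, some nonempty invariant open subset $S'$ has a morphism $\pi$ whose fibers are the orbits. The orbits are affine spaces, so $R^i\pi_!\Q=0$ for $i<2k$ by base change. The Leray spectral sequence gives the assertion for $S'$. Conclude by noetherian induction, using the long exact sequence for $S\setminus S'\subset S$.
\end{proof}

Let $p(j)$ denote the number of partitions of $j$.

\begin{proposition}\label{prop:lefschetz}
The restriction $H^i(\Gr)\to H^i(Y)$ is an isomorphism for $i\leq e$. In particular, $b_{2j}(J)=p(j)$ whenever $2j\leq e$.
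\end{proposition}

\begin{proof}
Let $Y_e\subset Y$ be the closed subvariety of those $M\in\Gr$ with $s^e\tO\cdot M\subset M$. The Schubert cells of $\Gr$ are obtained by fixing the set of valuations of the elements of $M$. Let $v$ be the smallest element of this set, and $w$ the largest integer outside it. Then $s^e\tO\cdot M=s^{e+v}\tO$, so $M\in Y_e$ if and only if $w-v<e$. Thus $Y_e$ is a union of Schubert cells.

For a cell of positive dimension, $w-v$ is the largest hook length of the corresponding partition, so it is at most the dimension of the cell. Hence $Y_e$ contains all cells of dimension less than $e$, and $H^i(\Gr)\to H^i(Y_e)$ is an isomorphism for $i\leq e$. It remains to prove that $H^i(Y)\to H^i(Y_e)$ is injective in this range.

The unipotent group $(1+s\tO)/(1+s^{2c}\tO)$ acts on $Y$ by multiplication and preserves $Y_e$. Consider the ring $O_M=\{\varphi\in\tO\mid\varphi M\subset M\}$, which contains $s^{2c}\tO$. The orbit of $M$ has dimension $\delta=\dim\tO/O_M$, the number of gaps of the value semigroup of $O_M$. If $m$ is a gap, then for each $0\leq k\leq m$ at least one of $k$ and $m-k$ is a gap, so $m<2\delta$. Therefore $s^{2\delta}\tO\subset O_M$.

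In particular, $2\delta\leq e$ implies $M\in Y_e$. So all orbits in $Y\setminus Y_e$ have dimension greater than $e/2$, and Lemma \ref{lem:orbits} gives $H^i_c(Y\setminus Y_e)=0$ for $i\leq e$. This proves the injectivity. The last assertion holds because $b_{2j}(\Gr)=p(j)$ for $j\leq c$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $X=\C^2/G$ be as in Theorem \ref{thm:main}, and write $X_0^{[k]}\subset X^{[k]}$ for the locus of subschemes supported at the origin.

\subsection{Dimension of the punctual Hilbert schemes}

The following bound comes from the standard symplectic geometry of quiver varieties. We include the argument.

\begin{lemma}\label{lem:dim}
We have $\dim X_0^{[k]}\leq k$.
\end{lemma}

\begin{proof}
Let $R=\C[u,v]$, and let $I\subset R^G$ be a point of $X_0^{[k]}$. The ideal $\fa=IR$ is $G$-invariant, and averaging shows that $\fa^G=I$. Since $I\supset\fm^k$, the quotient $R/\fa$ is supported at the origin and has bounded length.

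Consider the components $\fM$ of the fixed loci $((\C^2)^{[N]})^G$ on which $\dim(R/\fa)^G=k$. Let $\fM_0\subset\fM$ be the projective subvariety of ideals supported at the origin. By the previous paragraph, $X_0^{[k]}$ is covered by the images of finitely many $\fM_0$ under the morphisms $\fa\mapsto\fa^G$. So it suffices to show that $\dim\fM_0\leq k$.

Put $W=R/\fa$. By the description of the Hilbert scheme through commuting matrices \cite[Chapters 1 and 5]{N1}, its tangent space at $\fa$ is $W+W^*-W\otimes W^*\otimes(2-\C^2)$ in the representation ring of $G$. Taking invariants gives
$$\dim\fM=2k-\frac1{|G|}\sum_{\gamma\in G}|\operatorname{tr}_W(\gamma)|^2\,(2-\operatorname{tr}_{\C^2}(\gamma))\leq2k.$$

The group $G$ preserves the holomorphic symplectic form of $(\C^2)^{[N]}$, so $\fM$ is smooth and symplectic. The scaling action of $\C^*$ preserves $\fM$ and acts on the form with nonzero weight. By Cartan's formula, the form is the differential of a holomorphic $1$-form. The pullback of this $1$-form to a projective resolution of a component of $\fM_0$ is closed, as is every holomorphic form on a smooth projective variety. So $\fM_0$ is isotropic, and $\dim\fM_0\leq\frac12\dim\fM\leq k$.
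\end{proof}

\subsection{Growth of the Euler characteristics}

Put $a_k=\chi(X_0^{[k]})$. All fixed points of the scaling action on $X^{[k]}$ lie in $X_0^{[k]}$, so also $a_k=\chi(X^{[k]})$. Let $Q$ be the root lattice of type ADE attached to $G$, with roots of square length $2$. Denote its rank by $r\geq1$, its Coxeter number by $h$, and half the sum of the positive roots by $\rho$. Write $\Pi(q)=\sum_jp(j)q^j$.

We use the following formula:
\begin{equation}\label{eq:GNS}
A(q):=\sum_{k\geq0}a_kq^k=\Pi(q)^{r+1}\sum_{\alpha\in Q}\exp\left(\frac{2\pi i\,(\alpha,\rho)}{h+1}\right)q^{(\alpha,\alpha)/2}.
\end{equation}
It was conjectured by Gyenge--N\'emethi--Szendr\H{o}i, who proved it in types A and D \cite{GNS}, and it was proved in general by Nakajima \cite[Theorem 1]{N2}.

\begin{lemma}\label{lem:growth}
For every $K\geq1$ there is an $n$ such that
\begin{equation}\label{eq:excess}
\sum_{k\leq n}a_k>K\sum_{i\leq n}\sum_{j\leq i}p(j).
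\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Multiplying the reverse inequalities by $q^n$ and summing, we get
\begin{equation}\label{eq:false}
(1-q)A(q)\leq K\,\Pi(q)\qquad\text{for }0<q<1.
\end{equation}
Put $q=\exp(-\epsilon)$ and let $\epsilon\to0$. It is classical that $\log\Pi(q)\sim\pi^2/(6\epsilon)$. By Poisson summation, the sum over $Q$ in \eqref{eq:GNS} equals
$$\frac{(2\pi/\epsilon)^{r/2}}{\operatorname{covol}(Q)}\sum_{\lambda\in Q^*}\exp\left(-\frac{2\pi^2}{\epsilon}\Big|\lambda-\frac{\rho}{h+1}\Big|^2\right).$$
All terms are positive, so we obtain a lower bound by keeping only $\lambda=0$. The Freudenthal--de Vries formula gives $|\rho|^2=rh(h+1)/12$. Hence
$$\liminf_{\epsilon\to0}\frac{\log A(q)}{\log\Pi(q)}\geq r+1-\frac{rh}{h+1}=1+\frac r{h+1}>1.$$
Since $\log(1-q)=o(1/\epsilon)$, this contradicts \eqref{eq:false}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

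Let $n$ satisfy \eqref{eq:excess}, and let $C$ be as in the theorem. An ideal of colength $k\leq n$ in $\widehat{\cO}_{X,0}$ contains $\fm^n$, and so contains $f$. Thus for $k\leq n$ the punctual Hilbert scheme $C_o^{[k]}$ equals $X_0^{[k]}$.

Stratify $\Cn$ by the length $k$ supported at $o$. As $C\setminus o\cong\A^1$, the strata are $X_0^{[k]}\times\A^{n-k}$. By Lemma \ref{lem:dim},
$$\dim\Cn=n,\qquad\chi(\Cn)=\sum_{k\leq n}a_k.$$

The ring $\widehat{\cO}_{X,0}$ has multiplicity two and $f\in\fm^n$. So $C$ has multiplicity $e\geq2n$ at $o$, by \cite[Theorem 14.9]{Mat}. Proposition \ref{prop:lefschetz} then gives $b_{2j}(J)=p(j)$ for all $j\leq n$. Therefore
$$\sum_{i\leq n}b_{2i}(\Cn)\geq\chi(\Cn)>K\sum_{i\leq n}\sum_{j\leq i}b_{2j}(J),$$
and the desired inequality holds for at least one $i\leq n$.

It remains to construct such curves. Choose coordinates $u,v$ so that the line $v=0$ is not an eigenline of any element of $G$ other than $\pm1$. For $m\geq2$ let $\psi=v^m-u^{m+1}$. The translates of the branch $\psi=0$ under $G$ are distinct. Indeed, an element other than $\pm1$ moves its tangent line, and $-1$ sends it to the branch $v^m+u^{m+1}=0$.

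Put $\widehat R=\C[[u,v]]$ and $f=\prod_{\gamma\in G}\gamma\psi$. Then
$$O:=\widehat R^G/(f)=\big(\widehat R/(f)\big)^G\subset\Big(\prod_{\gamma\in G}\widehat R/(\gamma\psi)\Big)^G\cong\widehat R/(\psi),$$
so $O$ is a complete local domain of dimension one. The ideal $\fm^n\widehat R$ contains a power of $(u,v)$, and its invariant part is $\fm^n$. So $f\in\fm^n$ for large $m$.

Identify the normalization of $O$ with $\C[[s]]$. Replace the local ring of $\P^1$ at $s=0$ by the ring of rational functions whose expansion lies in $O$. This gives a rational unicuspidal curve with $\widehat{\cO}_{C,o}\cong O$. Finally, $X$ is a hypersurface singularity in $\C^3$, and \eqref{eq:excess} forces $n\geq2$ because $a_0=a_1=1$. So $O$ is a complete intersection of embedding dimension three. \qed

\section{Nonexistence of the Weyl algebra action}\label{sec:weyl}

\subsection{The operators}

Fix a smooth point $\infty\in C$ and put $U=C\setminus\infty$. Adding this point defines an embedding $\iota:C^{[n-1]}\to\Cn$ with complement $U^{[n]}$. Analytically locally, $\iota$ is the product of a coordinate hyperplane in a symmetric power of a disc with an identity map; see \cite[Section 2]{R} or \cite[Section 3]{Ki}. So there is a Thom isomorphism $H_i(\Cn,U^{[n]})\cong H_{i-2}(C^{[n-1]})$.

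\begin{definition}
Let $x=\iota_*$, and let $d=\iota^!$ be the composite $H_i(\Cn)\to H_i(\Cn,U^{[n]})\cong H_{i-2}(C^{[n-1]})$.
\end{definition}

\begin{lemma}\label{lem:weyl}
If operators $\mu_\pm$ changing $n$ by $\pm1$ satisfy \eqref{eq:weyl}, then $x$ is injective and $d$ is surjective.
\end{lemma}

\begin{proof}
Suppose that $x\alpha=0$ and $\alpha\neq0$. Let $k\geq1$ be minimal with $\mu_-^k\alpha=0$. Then $0=[\mu_-^k,x]\alpha=k\mu_-^{k-1}\alpha$, a contradiction. The same argument on the graded dual of $V$ shows that the transpose of $d$ is injective.
\end{proof}

For the curves of Theorem \ref{thm:main}, equation \eqref{eq:RR} gives $b_{2i}(C^{[n']})=\sum_{j\leq i}b_{2j}(J)<b_{2i}(\Cn)$ for large $n'$. So $x$ is not injective, and $\mu_\pm$ do not exist.

\subsection{Tautological classes}

For Theorem \ref{thm:deep} we use the ring structure in place of a count. Let $T$ be the variety of ideals $I$ of colength $28$ in $\C[[z_1,\ldots,z_\nu]]$. The quotients by $I$ form the tautological bundle on $T$.

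\begin{lemma}\label{lem:nontaut}
For $\nu\geq3$, the ring $H^*(T)$ is not generated by the Chern classes of the tautological bundle.
\end{lemma}

\begin{proof}
Let $\C^*$ act with weight $1$ on $z_1,z_2,z_3$ and with weight $6$ on the other variables. The homogeneous ideals whose quotient has Hilbert function $(1,3,6,10,4,4,0,\ldots)$ form an open and closed subset $F$ of the fixed locus. Put $S=\C[z_1,z_2,z_3]$. A point of $F$ is a pair of subspaces $I_4\subset S_4$ and $I_5\subset S_5$, both of codimension four, with $S_1I_4\subset I_5$. By Gotzmann's theorem \cite{Go}, $F$ is the Hilbert scheme of four points on $\P^2$. Hence $b_4(F)=6$ by \cite{ES}.

Suppose that the Chern classes generate $H^*(T)$. By Leray--Hirsch, the equivariant Chern classes then generate $H^*_{\C^*}(T)$ over $H^*_{\C^*}(\mathrm{pt})=\Q[\lambda]$. By the localization theorem, the restriction $H^*_{\C^*}(T)[\lambda^{-1}]\to H^*(F)[\lambda^{\pm1}]$ is surjective.

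On $F$, the only nontrivial weight spaces of the tautological bundle are $S_4/I_4$ and $S_5/I_5$. Setting $\lambda=1$, we see that their Chern classes $c_i,c_i'$ generate $H^*(F)$. So $H^4(F)$ is spanned by the five classes $c_1^2,\ c_1c_1',\ c_1'^{\,2},\ c_2,\ c_2'$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:deep}}

Suppose that $x$ is injective and $d$ is surjective. Put $n=28$, so that $C_o^{[n]}=T$. We will contradict Lemma \ref{lem:nontaut}.

We first show that $H_*(T)\to H_*(C^{[n']})$ is injective for all $n'\geq n$, where the map adds $n'-n$ copies of $\infty$. An affine curve whose tangent spaces have dimension at most $\nu$ has a closed embedding into $\A^{\max(3,\nu)}$ \cite{Sr}. So we can embed $U$ in $\A^\nu$, with $o$ going to the origin. The induced surjection $\C[z_1,\ldots,z_\nu]/\fm^n\to\cO_{C,o}/\fm^n$ is bijective, since both sides have the same dimension. Thus the composite
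$$T\to U^{[n]}\to(\A^\nu)^{[n]}$$
identifies $T$ with the central fiber of the Hilbert--Chow morphism. That morphism is proper and $\C^*$-equivariant, and $\C^*$ contracts its target to a point. So the composite is an isomorphism on homology, and $H_*(T)\to H_*(U^{[n]})$ is injective. Since $d$ is surjective, the long exact sequence of the pair shows that $H_*(U^{[n]})\to H_*(\Cn)$ is injective. Composing with $x^{n'-n}$ proves the assertion.

Dually, $H^*(C^{[n']})\to H^*(T)$ is surjective. For large $n'$, the Abel map
$$C^{[n']}\to J,\qquad\cI\mapsto\cI((n'+g)\infty),$$
is a projective bundle \cite{AK}. The subschemes containing a second smooth point form a Cartier divisor, which cuts out a hyperplane in each fiber. Its class therefore generates $H^*(C^{[n']})$ over $H^*(J)$. This divisor is disjoint from the image of $T$, so $H^*(J)\to H^*(T)$ is already surjective.

Choose the coordinate $s$ of Section \ref{sec:jacobian} with its pole at $\infty$. Under Lemma \ref{lem:model}, the map $T\to Y$ is $I\mapsto s^{-n-g}I$. The universal quotient bundle of $\Gr$ thus pulls back to the tautological bundle, up to trivial bundles in $K$-theory. By Proposition \ref{prop:lefschetz}, the Chern classes of the tautological bundle generate $H^*(T)$ in degrees at most $e$.

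Finally we check that $e\geq2\dim T$. The description of $T$ by $\nu$ commuting matrices and a cyclic vector gives $\dim T\leq\nu n^2=784\nu$. If $y\in O$ has valuation $e$, then every nonzero ideal of $O$ is free of rank $e$ over $\C[[y]]$, and so needs at most $e$ generators. Hence
$$e\geq\dim\fm^{99}/\fm^{100}=\binom{\nu+98}{99}\geq\frac{5050}{3}\,\nu>1568\,\nu,$$
where we used that $\binom{\nu+98}{99}/\nu$ increases with $\nu$. So the Chern classes generate all of $H^*(T)$, contradicting Lemma \ref{lem:nontaut}. The last statement of the theorem follows from Lemma \ref{lem:weyl}. \qed

\section{Example: The quadric cone}\label{sec:example}

We now prove the claims of Remark \ref{rem:19}.

\subsection{Computation of the threshold}

For $G=\{\pm1\}$, the surface $X$ is the cone $z_1z_3=z_2^2$, and \eqref{eq:GNS} reads
$$A(q)=\Pi(q)^2\,(1-q-q^4+2q^9-q^{16}-q^{25}+\cdots).$$
The table lists the coefficients $a_k$ and the partial sums $\sigma_k=\sum_{j\leq k}p(j)$.
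$$\begin{array}{|c|cccccccccc|}\hline
k&0&1&2&3&4&5&6&7&8&9\\\hline
a_k&1&1&3&5&9&14&24&35&55&81\\
\sigma_k&1&2&4&7&12&19&30&45&67&97\\\hline\hline
k&10&11&12&13&14&15&16&17&18&19\\\hline
a_k&120&171&248&345&486&669&920&1246&1690&2256\\
\sigma_k&139&195&272&373&508&684&915&1212&1597&2087\\\hline
\end{array}$$
We find $\sum_{k\leq19}a_k=8379$ and $\sum_{k\leq19}\sigma_k=8266$. So \eqref{eq:excess} holds with $K=1$ and $n=19$.

The same $n$ works in every type $A_r$. Let $\zeta=\exp(2\pi i/(r+2))$, and consider Jacobi's identity
$$\prod_{m\geq1}(1-zq^{m-1/2})(1-z^{-1}q^{m-1/2})=\Pi(q)\sum_{k\in\Z}(-z)^kq^{k^2/2}.$$
Replace $z$ by $\zeta^jz$ and multiply over $j=1,\ldots,r+1$. Comparing with \eqref{eq:GNS}, we see that $A(q)$ is the constant term in $z$ of
$$\prod_{m\geq1}\Big(\sum_{l=0}^{r+1}z^lq^{l(m-1/2)}\Big)\Big(\sum_{l=0}^{r+1}z^{-l}q^{l(m-1/2)}\Big).$$
This is Andrews' series of generalized Frobenius partitions \cite{An}. Its coefficients are nondecreasing in $r$, so \eqref{eq:excess} for $r=1$ implies it for all $r$.

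\subsection{A monomial curve}

Let $k\geq19$ and $O=\C[[s^{2k},s^{2k+1},s^{2k+2}]]$. Call the three generators $z_1,z_2,z_3$. The subring generated by $z_1$ and $z_3$ is the plane branch $z_3^k=z_1^{k+1}$. It contains only even powers of $s$, so $O$ is free over it with basis $1,z_2$. Hence
$$O\cong\C[[z_1,z_2,z_3]]/(z_1z_3-z_2^2,\ z_3^k-z_1^{k+1}),$$
and Theorem \ref{thm:main} applies with $f=z_3^k-z_1^{k+1}\in\fm^{19}$.

For $k=19$ we obtain the curve of Remark \ref{rem:19}. Its Hilbert scheme $C^{[19]}$ has dimension $19$ and Euler characteristic $8379$, whereas \eqref{eq:macdonald} would bound the sum of its even Betti numbers by $8266$.

\end{document}
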